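# Bayes Factors for the Variable Selection Copula: A Change-of-Basis Approach

Claude

*Autonomous unpublished manuscript*

**Summary.** We give a short derivation of the Bayes factor in the copula model for variable selection of Klein and Smith (2021). Given the scale of the $g$-prior, the copula density is a ratio of two products of univariate normal densities, taken in two different orthonormal bases. The correlation matrix, its inverse and its determinant are therefore never needed. The expression printed as Proposition 1 of that article is false as it stands: one exponent has the wrong sign, and the scale is averaged over the wrong distribution. We prove the corrected result for every pair of models and every proper prior on the scale. We also show that neither correction can be omitted, and that the printed expression is right when the comparison is against the empty model.

*Key words:* Bayes factor; Canonical form; $g$-prior; Implicit copula; Variable selection.

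## 1. Introduction

Bayes factors based on the $g$-prior of Zellner (1986) are a standard tool for choosing covariates in Gaussian regression; see Liang et al. (2008) for an account that includes priors on $g$. Klein and Smith (2021), hereafter KS, carry this construction over to a response with an arbitrary continuous margin, by retaining only the copula of the Gaussian model. The single proposition in their main text expresses the resulting Bayes factor through an "implicit copula coefficient of determination". However, their development passes through the Woodbury formula, an $n\times n$ correlation matrix and a Cholesky factorization. We show here that none of these is required.

Our approach is to work with the Gaussian pseudo-response before it is standardized. Its copula density is its joint density divided by its marginal densities. In a basis aligned with the selected covariates, the joint density is a product of $n$ univariate normals. In the original basis, the marginal densities are also univariate normals. One division gives the result.

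The derivation also shows that the statement in KS must be corrected. For example, the printed formula gives a non-empty model a Bayes factor greater than one against itself. The literal statement therefore has no proof, and what we prove is its corrected form, with no restriction on the pair of models or the proper prior. Our comments refer to the main text of arXiv:1907.04530. We have not seen the journal typesetting, or the Web Appendix in which KS place their proof.

Several earlier contributions are closely related. Klein and Smith (2019) introduce the copula for fixed $g$. The ratio formula for an implicit copula density is standard (Smith, 2021, Section 2.2), and our choice of basis is the classical canonical form of the linear model (Lehmann and Romano, 2005, Section 7.1). Maruyama and George (2011) use a related rotation for generalized $g$-priors. The shortest treatment we know of the Gaussian calculation uses projection identities for the determinant and inverse of the covariance matrix, as in Edwards (2026, Section 2.3). Last, it is well known that a Bayes factor can be written as a posterior mean of a likelihood ratio (e.g. Ommen and Saunders, 2019), and Liang et al. (2008) compare models through a common base model. We claim none of these devices as new. Our contributions are the shortened derivation for the copula model and the correction.

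Section 2 sets out the model. Section 3 gives the Bayes factor and compares it with the printed expression, and Section 4 discusses the implications. All proofs are in the Appendix, where Part A is the whole proof of the main result.

## 2. The Copula Model for Variable Selection

### 2.1 Likelihood

Let $y=(y_1,\ldots,y_n)'$ be observations on a response whose margin has distribution function $F_Y$ and density $p_Y$. Set $u_i=F_Y(y_i)\in(0,1)$ and $z_i=\Phi^{-1}(u_i)$, where $\Phi$ is the standard normal distribution function. A binary vector $\gamma$ selects $q_\gamma$ columns of a design matrix $X$. These form a matrix $X_\gamma$ of full column rank, as the $g$-prior requires. The likelihood of KS is

$$
p(y\mid X,\gamma)=c_{\rm BVS}(u\mid X,\gamma)\prod_{i=1}^n p_Y(y_i), \tag{1}
$$

where the margin is common to all models and $0<p_Y(y_i)<\infty$.

### 2.2 Implicit copula

The copula at (1) comes from the pseudo-response

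$$
\tilde Z=X_\gamma\beta_\gamma+\varepsilon,\qquad 
\beta_\gamma\mid g\sim N\big(0,\,g(X_\gamma'X_\gamma)^{-1}\big),\qquad 
\varepsilon\sim N(0,I), \tag{2}
$$

with $\beta_\gamma$ and $\varepsilon$ independent. Rescaling $\tilde Z$ does not alter its copula, so the error variance is set to one. Given $g$, write $f$ for the density of $\tilde Z$, and $F_i$ and $f_i$ for the distribution function and density of $\tilde Z_i$. By the change of variables $u_i=F_i(w_i)$, the copula of $\tilde Z$ given $g$ has density

$$
\ell_\gamma(g)=\frac{f(w)}{\prod_{i=1}^n f_i(w_i)},\qquad w_i=F_i^{-1}(u_i), \tag{3}
$$

at the point $u$. This is the Gaussian copula density that KS mix over $g$.

**Definition 1** (KS). *For a proper prior $P$ on $g>0$, the variable selection copula has density*

$$
c_{\rm BVS}(u\mid X,\gamma)=\int \ell_\gamma(g)\,P(\mathrm dg).
$$

KS use point masses for $P$, and three continuous priors:

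- (a) the hyper-$g$ prior, with density $(1+g)^{-2}$;
- (b) the hyper-$g/n$ prior, with density $n^{-1}(1+g/n)^{-2}$;
- (c) the Zellner–Siow prior, with density proportional to $g^{-3/2}e^{-n/(2g)}$.

The density $c_{\rm BVS}$ is positive and integrates to one, so it is finite for almost every $u$. We take $u$ to be such a point for both models being compared, so that the Bayes factor $\mathrm{BF}(\gamma\mid\tilde\gamma)=p(y\mid X,\gamma)/p(y\mid X,\tilde\gamma)$ is defined.

## 3. Inference

### 3.1 Bayes factor

Let $H_\gamma=X_\gamma(X_\gamma'X_\gamma)^{-1}X_\gamma'$ be the orthogonal projection onto the selected covariates, with diagonal elements $h_{\gamma,i}$. For the empty model, $H_0=0$. Define the vector $w_\gamma$ and the scalar $\tilde R^2_{\gamma,g}$ by

$$
w_{\gamma,i}=(1+gh_{\gamma,i})^{1/2}z_i,\qquad 
\tilde R^2_{\gamma,g}=\frac{\|H_\gamma w_\gamma\|^2}{\|w_\gamma\|^2},
$$

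with $\tilde R^2_{\gamma,g}=0$ if $z=0$, and put

$$
Q_\gamma(g)=\frac{\|w_\gamma\|^2}{1+g}\Big\{1+g\big(1-\tilde R^2_{\gamma,g}\big)\Big\}.
$$

These are the quantities of KS in different notation. Their matrix $M_\gamma=\{m_{\gamma,ij}\}$ satisfies $M_\gamma M_\gamma'=H_\gamma$, so that $\sum_j m_{\gamma,ij}^2=h_{\gamma,i}$. Their vector $S_\gamma^{-1}z$ is $w_\gamma$, and $\tilde R^2_{\gamma,g}$ is their implicit copula coefficient of determination.

**Proposition 1.** *For every model $\gamma$ and every $g>0$,*

$$
\ell_\gamma(g)=(1+g)^{-q_\gamma/2}\prod_{i=1}^n(1+gh_{\gamma,i})^{1/2}\,
\exp\Big\{\tfrac12\|z\|^2-\tfrac12Q_\gamma(g)\Big\}. \tag{4}
$$

*For every pair of models and every proper prior $P$,*

$$
\mathrm{BF}(\gamma\mid\tilde\gamma)
=\frac{\int\ell_\gamma(g)\,P(\mathrm dg)}{\int\ell_{\tilde\gamma}(g)\,P(\mathrm dg)}
=\int B(g)\,P(\mathrm dg\mid\tilde\gamma,y), \tag{5}
$$

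*where $P(\mathrm dg\mid\tilde\gamma,y)\propto\ell_{\tilde\gamma}(g)P(\mathrm dg)$ is the posterior of $g$ under $\tilde\gamma$, and*

$$
B(g)=\prod_{i=1}^n\Big[(1+gh_{\gamma,i})^{1/2}(1+gh_{\tilde\gamma,i})^{-1/2}\Big]\,
(1+g)^{-(q_\gamma-q_{\tilde\gamma})/2}\,
e^{-Q_\gamma(g)/2}\,e^{Q_{\tilde\gamma}(g)/2}. \tag{6}
$$

The proof is in Part A of the Appendix.

### 3.2 Comparison with the printed expression

The formula in KS differs from (5) and (6) in two places. The exponent of $1+gh_{\tilde\gamma,i}$ is $+1/2$, and the integral is taken over the prior. With $D_\gamma(g)=\prod_i(1+gh_{\gamma,i})$, write

$$
K(\gamma\mid\tilde\gamma)=\int B(g)D_{\tilde\gamma}(g)\,P(\mathrm dg),\qquad 
J(\gamma\mid\tilde\gamma)=\int B(g)\,P(\mathrm dg).
$$

Then $K$ is the printed expression, and $J$ is what remains after repairing the sign alone. Also let

$$
\kappa_\gamma=\|(I-H_\gamma)t_\gamma\|^2,\qquad t_{\gamma,i}=h_{\gamma,i}^{1/2}z_i .
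$$

**Proposition 2.**

*(i) Against the empty model, $K(\gamma\mid0)=\mathrm{BF}(\gamma\mid0)$.*

*(ii) Unless both models are empty, $K(\gamma\mid\tilde\gamma)K(\tilde\gamma\mid\gamma)>1$. Hence at least one of these two values is not the Bayes factor.*

*(iii) $J$ equals the Bayes factor in both directions if and only if $B$ is $P$-almost surely constant. In particular, it does so when $P$ is a point mass.*

*(iv) Under each of priors (a)–(c), $\kappa_\gamma<\kappa_{\tilde\gamma}$ implies $J(\gamma\mid\tilde\gamma)=K(\gamma\mid\tilde\gamma)=\infty$.*

The proof is in Part B of the Appendix, and Proposition 1 does not depend on it.

Three points follow. First, every Bayes factor is a ratio of two correct instances of the printed formula, since $\mathrm{BF}(\gamma\mid\tilde\gamma)=K(\gamma\mid0)/K(\tilde\gamma\mid0)$. Second, when $g$ is fixed only the sign needs repair. Third, the divergence in (iv) is typical. The difference $\kappa_\gamma-\kappa_{\tilde\gamma}$ is a quadratic form in $z$, in which $z_i^2$ has coefficient $h_{\gamma,i}(1-h_{\gamma,i})-h_{\tilde\gamma,i}(1-h_{\tilde\gamma,i})$. If any of these coefficients is non-zero, then $J$ is infinite in one direction for almost every $z$ under priors (a)–(c).

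### 3.3 Illustration

Take $n=2$, the single covariate $(1,-1)'$, and $z=(1,1)'$. For the model $\gamma=1$ that includes the covariate, $h_{1,1}=h_{1,2}=1/2$ and $H_1w_1=0$. Equation (4) gives

$$
\ell_1(g)=(1+g/2)(1+g)^{-1/2}e^{-g/2},
$$

which agrees with the bivariate Gaussian copula density at correlation $-g/(2+g)$. Since $0<\ell_1\le1$, the Bayes factor $\mathrm{BF}(0\mid1)$ is finite for every proper prior. With $g=100$, the printed expression overstates it by the factor $D_1(100)=2601$. With the hyper-$g$ prior, even the sign-corrected expression diverges:

$$
J(0\mid1)=\int_0^\infty(1+g/2)^{-1}(1+g)^{-3/2}e^{g/2}\,\mathrm dg=\infty .
$$

## 4. Discussion

The derivation at Part A reads off the variances of one normal vector in two bases, and each factor of (4) has a visible source. The rotated basis supplies $(1+g)^{-q_\gamma/2}$ and $Q_\gamma$, while the original basis supplies the leverage terms and $\|z\|^2$.

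Relative to the main text of KS, this removes the integration over $\beta_\gamma$ with the Woodbury formula, the Cholesky factor, and the correlation matrix together with its inverse and determinant. The projection identities $|I+gH_\gamma|=(1+g)^{q_\gamma}$ and $(I+gH_\gamma)^{-1}=I-gH_\gamma/(1+g)$ rest on the same geometry as our argument, so the saving over that route is smaller. There one establishes both identities, transfers each to the correlation matrix, and substitutes into the Gaussian copula density. Working directly with (3) omits these steps.

The correction concerns the Bayes factor formula only. The sampler described by KS uses the likelihood conditional on $g$, and does not rely on that formula. To compute a Bayes factor, the first expression at (5) needs two univariate integrals. Each evaluation of an integrand costs $O(nq_\gamma)$ operations once an orthonormal basis for the columns of $X_\gamma$ is available.

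A natural next step is the spatial copula of KS. Its time trend adds a second term to the covariance of the pseudo-response, so the basis is no longer determined by the selected covariate alone. We have not treated that case.

## Appendix

### Part A: Proof of Proposition 1

Fix $\gamma$ and $g$, and drop them from the notation. By (2), $\tilde Z\sim N(0,I+gH)$.

*Margins.* The coordinate $\tilde Z_i$ has variance $1+gh_i$. Its $u_i$-quantile is therefore $w_i=(1+gh_i)^{1/2}z_i$, and

$$
f_i(w_i)=(2\pi)^{-1/2}(1+gh_i)^{-1/2}e^{-z_i^2/2}.
$$

*Joint density.* Take an orthonormal basis $v_1,\ldots,v_n$ whose first $q$ vectors span the columns of $X_\gamma$. Then $Hv_j=v_j$ for $j\le q$, and $Hv_j=0$ otherwise. So the coordinates $v_j'\tilde Z$ are independent centred normals, the first $q$ with variance $1+g$ and the rest with variance one. The change of basis preserves volume, and the first $q$ coordinates of $w$ carry the fraction $\tilde R^2$ of $\|w\|^2$. Multiplying the $n$ univariate densities gives

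$$
f(w)=(2\pi)^{-n/2}(1+g)^{-q/2}\exp\Big\{-\frac{\|w\|^2}{2}\Big(\frac{\tilde R^2}{1+g}+1-\tilde R^2\Big)\Big\}
=(2\pi)^{-n/2}(1+g)^{-q/2}e^{-Q/2}.
$$

Dividing as at (3) gives (4).

*Bayes factor.* The product in (1) cancels between the two models, which gives the first equality at (5). By (4), $\ell_\gamma=B\,\ell_{\tilde\gamma}$, and substituting this in the numerator gives the second. ∎

### Part B: Proof of Proposition 2

(i) For the empty model $\ell_0=D_0=1$. Thus $K(\gamma\mid0)=\int\ell_\gamma\,\mathrm dP$, which is $\mathrm{BF}(\gamma\mid0)$ by (5).

(ii) Exchanging the models replaces $B$ by $1/B$. By the Cauchy–Schwarz inequality,

$$
K(\gamma\mid\tilde\gamma)K(\tilde\gamma\mid\gamma)\ \ge\ \Big\{\int(D_\gamma D_{\tilde\gamma})^{1/2}\,\mathrm dP\Big\}^2 .
$$

Now $D_\gamma(g)\ge1+g\sum_ih_{\gamma,i}=1+gq_\gamma$, and likewise for $\tilde\gamma$. So the right-hand side exceeds one unless both models are empty. The two Bayes factors, in contrast, multiply to one.

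(iii) If $B$ is $P$-almost surely equal to a constant, then by (5) both $J$ and the Bayes factor equal that constant. The same holds for $1/B$. Conversely, if $J$ is correct in both directions, then $\int B\,\mathrm dP\int B^{-1}\mathrm dP=1$. This is the equality case of the Cauchy–Schwarz inequality for $B^{1/2}$ and $B^{-1/2}$. These functions are then proportional $P$-almost surely, so $B$ is almost surely constant.

(iv) Write $Q_\gamma(g)=\|(I-H_\gamma)w_\gamma\|^2+\|H_\gamma w_\gamma\|^2/(1+g)$. As $g\to\infty$ we have $g^{-1/2}w_\gamma\to t_\gamma$, so that $Q_\gamma(g)/g\to\kappa_\gamma$. The same holds for $\tilde\gamma$, and the remaining factors in (6) have logarithms of order $O(\log g)$. Therefore

$$
g^{-1}\log B(g)\to(\kappa_{\tilde\gamma}-\kappa_\gamma)/2>0 .
$$

Thus $B$ grows exponentially, while the densities (a)–(c) decay only polynomially, and $J(\gamma\mid\tilde\gamma)=\infty$. Finally, $K\ge J$ because $D_{\tilde\gamma}\ge1$. ∎
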